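# Sharp Dirac eigenvalue pinching under a lower Ricci curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sphere theorems for spin and spin$^c$ manifolds with Dirac eigenvalues close to the Friedrich bound. No bound on the diameter, volume, injectivity radius or auxiliary curvature is assumed. Under a lower Ricci bound alone, we determine the optimal number of eigenvalues for spin manifolds of every dimension $n\ge4$. The dimensions 7, 11 and 15 are exceptional. If the conjugate radius is also bounded below, the much smaller numbers from Bär's classification suffice. This strengthens Roos's sphere theorem and proves a conjecture of Ammann and Sprouse in optimal form. We also prove Roos's conjecture that her diameter hypothesis is unnecessary.

## 1. Introduction

Let $(M^n,g)$ be a closed connected spin$^c$ manifold with Dirac operator $D$, and let $i\Omega$ be the curvature of the auxiliary connection. "Spin" refers to the untwisted case, where $\Omega=0$. Put
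$$m=\lfloor n/2\rfloor,\qquad d_n=2^m,\qquad \kappa=\mathrm{Scal}-2\sqrt m\,|\Omega|,\qquad \nabla^\pm_X=\nabla_X\pm\tfrac12X\cdot .$$
If $\kappa\ge n(n-1)$, every eigenvalue of $D$ satisfies $|\lambda|\ge n/2$ [F, HM]. Eigenspinors for $\pm n/2$ are then Killing spinors, that is, $\nabla^\pm$-parallel. On the unit sphere both eigenvalues have multiplicity $d_n$.

**Definition.** $M$ is *$\varepsilon$-pinched of type $(k_+,k_-)$* if one of the following holds, counting multiplicities.

- **(D)** $\kappa\ge n(n-1)-\varepsilon$, and $D$ has at least $k_+$ eigenvalues in $[0,\frac n2+\varepsilon]$ and at least $k_-$ in $[-\frac n2-\varepsilon,0)$.
- **(F)** $M$ is spin, and $(\nabla^\pm)^*\nabla^\pm$ has at least $k_\pm$ eigenvalues in $[0,\varepsilon]$.

Call $(k_+,k_-)$ *admissible* in the following cases:

1. $n$ is even, $n\ne6$, and $\max k_\pm\ge1$;
2. $n=6$ or $n\equiv1 \pmod 4$, and $\max k_\pm\ge2$;
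3. $n\equiv3\pmod4$, and $\max k_\pm\ge\frac{n+9}4$ or $\min k_\pm\ge1$;
4. $n=3$, $M$ is spin, and $\max k_\pm\ge1$.

### Previous results

Bär and Dahl [BD] showed that pinching alone gives no sphere theorem.

Ammann and Sprouse [AS, Theorem 1.8] treated spin manifolds with $|\sec|\le K$ and $\operatorname{diam}\le d$. For $n\ge4$ they proved that $d_n/2+1$ pinched eigenvalues of one sign force $C^{1,\alpha}$-closeness to constant curvature. Motivated by Bär's classification [B1], they conjectured that fewer eigenvalues suffice. Vargas [V] lowered the number for simply connected manifolds by a Cheeger–Gromov compactness argument.

Roos [R, Theorems 6.10, 6.11] obtained $C^{1,\alpha}$-closeness in cases 1–3, for spin manifolds and for simply connected spin$^c$ manifolds, assuming
$$|\mathrm{Ric}|\le\Lambda,\qquad \mathrm{inj}\ge i_0,\qquad \operatorname{diam}\le d,\qquad \|\Omega\|_{C^{0,1}}\le K. \tag{1}$$
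She conjectured that the diameter bound in [R, Proposition 6.2], which concerns (F), is unnecessary for nonzero Killing number.

Under only a lower Ricci bound and a diameter bound, Aino [Ai] proved a related sphere theorem for almost parallel sections of $TM\oplus\mathbb R$. I know of no earlier Dirac pinching theorem under such hypotheses.

### New results

Set $b_n=d_n/2$, except for the bold entries below.

| $n$ | 5 | 7 | 9 | 11 | 13 | 15 |
|---|---|---|---|---|---|---|
| $b_n$, spin | 2 | **6** | 8 | **20** | 32 | **70** |
| $b_n$, spin$^c$ | **3** | **6** | **10** | **20** | **35** | **70** |

**Theorem A.** *Given $n\ge3$ and $\Lambda,\delta>0$, there is $\varepsilon>0$ with the following property. Let $M$ be $\varepsilon$-pinched of type $(k_+,k_-)$, with $\mathrm{Ric}\ge-\Lambda$.*

*(a) If $k_++k_->d_n$, then $M$ is diffeomorphic to $S^n$ and $d_{GH}(M,S^n)<\delta$.*

*(b) If $n\ge4$ and $\max k_\pm>b_n$, then $M$ is diffeomorphic and Gromov–Hausdorff $\delta$-close to a closed manifold of constant curvature $1$.*

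**Theorem B.** *Given $n\ge3$, $\Lambda,r_0,\delta>0$ and $\alpha\in(0,1)$, there is $\varepsilon>0$ with the following property. Let $M$ be $\varepsilon$-pinched of admissible type, with $\mathrm{Ric}\ge-\Lambda$ and conjugate radius at least $r_0$. Then $M$ has a metric $g_0$ of constant curvature $1$ with $\|g-g_0\|_{C^\alpha}<\delta$. If $|\mathrm{Ric}|\le\Lambda$, the same holds in $C^{1,\alpha}$.*

The norms are taken on the universal cover of $(M,g_0)$.

**Theorem C.** *Given $n\ge2$ and $\Lambda,\delta>0$, there is $\varepsilon>0$ with the following property. If $M$ is $\varepsilon$-pinched with $k_++k_-\ge1$ and $\mathrm{Ric}\ge-\Lambda$, then its universal cover has diameter at most $\pi+\delta$.*

**Theorem D.** *(a) For $n\ge4$ and every $\varepsilon>0$, the spin manifold $S^2\times S^{n-2}$ has a metric satisfying (D) with $k_+=k_-=d_n/2$ and*
$$\mathrm{Scal}\ge n(n-1),\qquad |\mathrm{Ric}|\le C(n),\qquad \operatorname{vol}\ge c(n)>0,\qquad \operatorname{diam}\le4 .$$

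*(b) For $n=4l-1\ge7$ and every $\varepsilon>0$, there is a simply connected spin manifold with $\mathrm{Ric}=(n-1)g$ and $H^2(M;\mathbb R)\neq0$ satisfying (D) with $\max k_\pm=\binom{2l}{l}$.*

These results compare with the earlier ones as follows.

- For $n\ge3$, Theorem B contains Roos's sphere theorems. It removes the bounds on the diameter and on $\Omega$, removes simple connectivity, and replaces the injectivity radius by the conjugate radius.
- A bound on $|\sec|$ bounds the conjugate radius below. So Theorem B proves the Ammann–Sprouse conjecture in its original setting, which allows collapse. The numbers in cases 1–3 are optimal for $n\geq4$, by the nearly Kähler, Sasaki–Einstein and 3-Sasakian examples [B1].
- Theorem C, after rescaling, proves Roos's conjecture.
- By Theorem D, Theorem A(b) is optimal for spin manifolds in every dimension $n\ge4$. Theorem A(a) is optimal for every $n\ge3$; for $n=3$, use $S^3/\Gamma$ with $\Gamma\subset \mathrm{SU}(2)$. Also, the injectivity radius bound in (1) cannot be replaced by a volume bound.

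I do not know whether the spin$^c$ values $b_5,b_9,b_{13}$ are optimal.

## 2. Preliminaries

The connections $\nabla^\pm$ are metric. Define
$$Q=\tfrac12\sqrt m\,|\Omega|+\tfrac i2\Omega\cdot,\qquad L_\pm=(\nabla^\pm)^*\nabla^\pm+Q,\qquad e_\pm(\varphi)=|\nabla^\pm\varphi|^2+\langle Q\varphi,\varphi\rangle,$$
$$T=\mathrm{Ric}-(n-1)g,\qquad B_\varphi(X,Y)=\operatorname{Re}\langle i(X\lrcorner\Omega)\cdot\varphi,Y\cdot\varphi\rangle .$$

**Lemma 1.** *We have $Q\ge0$ and $B_\varphi(X,X)\ge-|X|^2\langle Q\varphi,\varphi\rangle$. The two smallest eigenvalues of $Q$ have sum at least $(\sqrt m-\sqrt{m-1})|\Omega|$.*

*Proof.* Write $\Omega=\sum_{l=1}^m\lambda_l\,e_{2l-1}\wedge e_{2l}$ with $\lambda_l\ge0$. The operators $s_l=ie_{2l-1}e_{2l}$ are commuting Hermitian involutions, and each pattern of signs occurs once. The eigenvalues of $Q$ are thus $\frac12(\sqrt m|\Omega|+\sum\pm\lambda_l)$. Cauchy–Schwarz gives the last assertion, and also
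$$Q\ge\tfrac12\sum\lambda_l(1+s_l)\ge0.$$

Let $X_l$ be the component of $X$ in the $l$-th plane. Then $i(X\lrcorner\Omega)=-\sum\lambda_lX_ls_l$, so
$$B_\varphi(X,X)=\sum\lambda_l\Big(|X_l|^2|\varphi|^2-\operatorname{Re}\langle X_l(1+s_l)\varphi,X\varphi\rangle\Big)\ge-\tfrac14|X|^2\sum\lambda_l|(1+s_l)\varphi|^2 .$$
Now use $(1+s_l)^2=2(1+s_l)$. ∎

The Schrödinger–Lichnerowicz formula gives
$$L_\pm=\big(\pm D-\tfrac n2\big)\big(\pm D+\tfrac n2-1\big)+\tfrac14\big(n(n-1)-\kappa\big).$$
Hence, for $\varepsilon\le1$, each of (D) and (F) implies that $L_\pm$ has at least $k_\pm$ eigenvalues in $[0,(n+1)\varepsilon]$. Only this consequence will be used. For even $n$, the volume element intertwines $L_+$ and $L_-$, so *we then replace both $k_+$ and $k_-$ by their maximum*.

The curvature of $\nabla^\pm$ is $R^\pm(X,Y)=R(X,Y)+\frac14(XY-YX)$. The standard Ricci identity for spinors therefore becomes
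$$-2\sum_ie_i\cdot R^\pm(X,e_i)\varphi=T(X)\cdot\varphi-i(X\lrcorner\Omega)\cdot\varphi. \tag{2}$$

**Lemma 2.** *On any spin$^c$ manifold, let $\psi$ be a smooth spinor with $|\psi|\le1$, and let $h\in W^{1,2}\cap L^\infty$ be a compactly supported 2-tensor. Then*
$$\Big|\int\big\langle|\psi|^2T-B_\psi,h\big\rangle\Big|\le C(n)\int|\nabla^\pm\psi|\,\big(|\nabla h|+|h|+|h||\nabla^\pm\psi|\big).$$

*Proof.* By (2), the integrand on the left is
$$-2\operatorname{Re}\sum h^{ab}\langle e_iR^\pm(e_a,e_i)\psi,e_b\psi\rangle .$$
Write $R^\pm\psi$ as the skew part of the second covariant derivative and integrate by parts once. The derivative falls on $h$, on the other factor $\psi$, or on Clifford multiplication. The $\nabla^\pm$-derivative of Clifford multiplication is bounded by $C(n)$. ∎

We prove Theorems A–C by contradiction. Thus $M_j$ denotes a sequence satisfying the relevant hypotheses with $\varepsilon_j\to0$, and it suffices to obtain the conclusion along a subsequence. We may take the type to be fixed. We pass to subsequences freely, and constants do not depend on $j$.

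## 3. Proof of Theorem C

We use Lemma 2 to improve the synthetic Ricci bound of a limit space. For a related improvement using parallel frames, see [BX].

### Facts about limit spaces

Consider complete pointed $n$-manifolds with $\mathrm{Ric}\ge-\Lambda$, with volume measures $\mathfrak m_j$ normalized on the unit balls at the base points. They subconverge, inside a proper metric space $Z$, to an $\mathrm{RCD}(-\Lambda,n)$ space $(X,\mathfrak m)$. Write $P_t$ for the heat semigroups. We use two known results.

**(H1)** For $f\in \mathrm{Lip}_c(Z)$ and $t>0$, the functions $P_tf$ converge strongly in $W^{1,2}$, and $\Delta P_tf$ converge strongly in $L^2$. Inner products of the gradients of two such sequences converge strongly in $L^1$ [GMS; AH, §5].

**(H2)** Suppose that, with $K=n-1$, every $f\in W^{1,2}(X)$ and $t>0$ satisfy
$$|\nabla P_tf|^2+\frac{4Kt^2}{n(e^{2Kt}-1)}(\Delta P_tf)^2\le e^{-2Kt}P_t|\nabla f|^2. \tag{3}$$
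Then $X$ is $\mathrm{RCD}^*(n-1,n)$ [EKS, Theorem 7], and hence $\operatorname{diam}X\le\pi$ [CM, St].

### Step 1: choosing base points

Take $\varphi_j\ne0$ with $\int e(\varphi_j)\le C\varepsilon_j\int|\varphi_j|^2$, where $e$ is $e_+$ or $e_-$. We average on the universal cover $\tilde M_j$, as in [KW]. For $v\ge0$ on $M_j$, put
$$A_Rv(x)=\frac1{\operatorname{vol}B_1(\tilde x)}\int_{B_R(\tilde x)}\tilde v .$$
Unfolding over the deck group gives
$$\int_{M_j}A_Rv=\int_{M_j}v(y)\int_{B_R(\tilde y)}\frac{dz}{\operatorname{vol}B_1(z)}\,dy .$$
For $R\ge1$, Bishop–Gromov bounds the inner integral between $c>0$ and $C(R)$. So at some point,
$$A_Re(\varphi_j)<C'(R)\,\varepsilon_j\,A_1|\varphi_j|^2.$$

Let $R=R_j\to\infty$ slowly, and take a lift $p_j$ of this point as base point. Normalize $\int_{B_1(p_j)}|\varphi_j|^2d\mathfrak m_j=1$. Then $\int_{B_R(p_j)}e(\varphi_j)\,d\mathfrak m_j\to0$ for each fixed $R$. The Kato and Poincaré inequalities show that $|\varphi_j|\to1$ in $L^2$ on these balls.

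Put $\psi_j=2\varphi_j/(1+|\varphi_j|^2)$. Then $|\psi_j|\le1$ and $e(\psi_j)\le4e(\varphi_j)$, so
$$\int_{B_R(p_j)}\big(e(\psi_j)+1-|\psi_j|^2\big)\,d\mathfrak m_j\to0\qquad\text{for every }R. \tag{4}$$
Let $X$ be a limit of $(\tilde M_j,p_j,\mathfrak m_j)$.

### Step 2: Bochner's inequality

Fix $f,\zeta\in\mathrm{Lip}_c(Z)$ with $\zeta\ge0$, and fix $s,t>0$. Put $u_j=P_sf$ and $\eta_j=P_t\zeta$ on $\tilde M_j$, with limits $u,\eta$. These functions are uniformly bounded and uniformly Lipschitz, by the Bakry–Émery estimate. Moreover,
$$\|\nabla^2u_j\|_2^2\le\|\Delta u_j\|_2^2+\Lambda\|\nabla u_j\|_2^2\le C.$$
Define
$$\mathcal B(u,\eta)=\int\Big[\tfrac12\Delta\eta\,|\nabla u|^2+\Delta u\,\langle\nabla u,\nabla\eta\rangle+\big(1-\tfrac1n\big)\eta(\Delta u)^2-K\eta|\nabla u|^2\Big].$$
By (H1) and the Lipschitz bounds, $\mathcal B(u_j,\eta_j)\to\mathcal B(u,\eta)$. Bochner's formula gives
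$$\mathcal B(u_j,\eta_j)\ge\int\eta_j\,T(\nabla u_j,\nabla u_j)\,d\mathfrak m_j .$$
If $\tilde M_j$ is noncompact, this follows using cutoffs and Fatou's lemma, since $|\nabla u_j|^2\in W^{1,2}$ and $T\ge-C$.

Take $\chi\in\mathrm{Lip}_c(Z)$ with $0\le\chi\le1$. Apply Lemmas 1 and 2 to $h=\chi\eta_j\nabla u_j\otimes\nabla u_j$. By (4),
$$\int\chi|\psi_j|^2\eta_j\,T(\nabla u_j,\nabla u_j)\,d\mathfrak m_j\ge-o(1).$$
The remaining part of the integral is at least $-C\int(1-\chi|\psi_j|^2)\eta_j\,d\mathfrak m_j$, with $C$ independent of $\chi$. The heat flows conserve mass, so this bound tends to $-C\int_X(1-\chi)\eta\,d\mathfrak m$. Letting $\chi\uparrow1$ proves $\mathcal B(u,\eta)\ge0$.

### Step 3: integration

On $X$, consider $\Theta(\tau)=\int P_\tau\zeta\,|\nabla P_{t-\tau}f|^2$ for $0\le\tau\le t$. Step 2 and Jensen's inequality give
$$\Theta'\ge2K\Theta+\tfrac2n\int P_\tau\zeta\,(\Delta P_{t-\tau}f)^2\ge2K\Theta+\tfrac2n\int\zeta\,(\Delta P_tf)^2 .$$
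Integrating, and using that $\zeta\ge0$ is arbitrary, we obtain
$$|\nabla P_tf|^2+\frac{1-e^{-2Kt}}{Kn}(\Delta P_tf)^2\le e^{-2Kt}P_t|\nabla f|^2 .$$
Since $(1-e^{-x})(e^x-1)\ge x^2$, this implies (3). By density, (3) holds on all of $W^{1,2}(X)$. Hence $\operatorname{diam}X\le\pi$. The $\tilde M_j$ are length spaces, so $\limsup\operatorname{diam}\tilde M_j\le\pi$. ∎

From now on we may assume $\operatorname{diam}M_j\le4$. Integrals over $M_j$ are taken with respect to normalized volume.

**Lemma 3.** *There are smooth spinors $\psi_a$ on $M_j$ with signs $\sigma_a$, of which $k_+$ are positive and $k_-$ negative, such that $|\psi_a|\le1$ and $\int e_{\sigma_a}(\psi_a)\to0$. On a set of measure $1-o(1)$, those of each sign are pointwise orthonormal.*

*Proof.* Fix a sign and take $L^2$-orthonormal eigenspinors $\varphi_a$ for the small eigenvalues of $L_\pm$. Their pointwise Gram matrix $W$ has mean $I$, and $\int|\nabla W|\to0$. The Poincaré inequality gives $W\to I$ in $L^1$.

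Choose a smooth function $0\le\chi\le1$ on Hermitian matrices, supported near $I$ and equal to $1$ on a neighbourhood of $I$. Put
$$\psi_a=\chi(W)\sum_b(W^{-1/2})_{ab}\varphi_b.$$
Their Gram matrix is $\chi(W)^2I$. Since $Q\ge0$, we have $e_\pm(\psi_a)\le C\sum_be_\pm(\varphi_b)$ pointwise. ∎

## 4. Proof of Theorem A

For even $n$, part (b) follows from (a). So in (b) we assume $n$ is odd, and keep only the spinors of one sign.

Let $G=\mathrm{Spin}^c(n+1)$ and $H=\mathrm{Spin}^c(n)$. In the spin case use the spin groups. Write $\mathbb R^{n+1}=\mathbb R^n\oplus\mathbb Re_0$. Let $\Sigma_\pm$ be the spinor module of $\mathbb R^n$, made into a $G$-module by letting $ve_0$ act as $\pm v$. For odd $n$ these are the two half-spin modules. For even $n$ both are the spin module.

Put $V=\Sigma_+^{k_+}\oplus\Sigma_-^{k_-}$. Call $w\in V$ *orthonormal* if its components of each sign are orthonormal.

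**Lemma 4.** *Let $\Gamma\subset G$ be the stabilizer of an orthonormal $w$. In case (a), $\Gamma$ is trivial. In case (b), it is finite and acts freely on $H\backslash G=S^n$.*

*Proof.* We start with the observation of [AS]: a nontrivial element of $\mathrm{Spin}^c(d)$ fixes a subspace of at most half the dimension of the full spin module. Indeed, in a maximal torus its eigenvalues are $e^{i(\theta\pm t_1\pm t_2\pm\cdots)}$. Suppose more than half of them equal $1$. Then for each $l$, two of these differ only in the $l$-th sign, so $e^{2it_l}=1$. The element is then a scalar, and so equals $1$.

Applied to $G$, this proves (a). Applied to $H$, it shows in case (b) that $H$ acts freely on $Gw$. Equivalently, $\Gamma$ acts freely on $H\backslash G$.

For finiteness, write $n=2r-1$, so $d_n/2=2^{r-2}$. Consider a nonzero element of the Lie algebra of $G$. The dimension of its kernel on $\Sigma_\pm$ is the number of sign vectors of one fixed parity solving
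$$\theta\pm t_1\pm\dots\pm t_r=0 .$$
At most $2^{r-1}$ of all the sign vectors are solutions. We distinguish three cases.

- If some $t_l=0$, flipping the $l$-th sign shows that the solutions are divided equally between the parities. The kernel has dimension at most $2^{r-2}$.
- If $\theta=0$ and $r$ is odd, flipping all signs gives the same bound. Note that $\theta=0$ in the spin case.
- If all $t_l\ne0$, there are at most $\binom r{\lfloor r/2\rfloor}$ solutions, by Sperner's theorem [Er].

This binomial coefficient equals $3,6,10,20,35,70$ for $r=3,\dots,8$, and is at most $2^{r-2}$ for $r\ge9$. So the kernel always has dimension at most $b_n$. Hence the compact group $\Gamma$ has trivial Lie algebra. ∎

We now follow the spinors along geodesics, in the manner of [Co, CC1, Ai]. In a frame at $x$, the tuple $(\psi_a)$ of Lemma 3 is an element $w(x)\in V$, well defined modulo $H$. Put
$$\omega_j=\Big(\sum_a|\nabla^{\sigma_a}\psi_a|^2\Big)^{1/2},\qquad E_v(t)=\exp\big(-\tfrac t2ve_0\big)\in G .$$
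Along a unit speed geodesic $\gamma$, use a parallel frame. Then $\gamma'$ is a constant vector $v$, and $|w'+\frac12ve_0w|\le \omega_j$. Hence
$$|w(t)-E_v(t)w(0)|\le\int_{\gamma|[0,t]}\omega_j. \tag{5}$$
On the other hand, the unit speed geodesics of $S^n=H\backslash G$ starting at $Hg$ are exactly the curves $t\mapsto HE_v(t)g$ with $|v|=1$.

### Step 1: good points

The segment inequality [CC1, Theorem 2.11] gives
$$\iint\Big(\int_{\gamma_{xy}}\omega_j\Big)\,dx\,dy\le C\int \omega_j\to0,$$
where $\gamma_{xy}$ is the minimal geodesic from $x$ to $y$, unique for almost all pairs. Let $\delta_j\to0$ slowly, and call a geodesic segment *good* if $\int_\gamma \omega_j\le\delta_j$.

Let $A_j$ be the set of $x$ such that $w(x)$ is orthonormal and $x$ is joined by good minimal geodesics to all points outside a set of measure $\delta_j$. By Markov's inequality, $A_j$ has measure $1-o(1)$.

By Bishop–Gromov, sets of measure $1-o(1)$ are $o(1)$-dense. So for any $x,y\in A_j$, there is a point at distance $o(1)$ from $y$ joined to both by good minimal geodesics. Applying (5) twice gives, uniformly in $x,y\in A_j$,
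$$\operatorname{dist}\big(w(y),\,HE_v(d(x,y))\,w(x)\big)=o(1)\quad\text{for some unit vector }v. \tag{6}$$
In particular, along a subsequence, all $w(x)$ with $x\in A_j$ lie within $o(1)$ of a single orbit $Gw_0$, with $w_0$ orthonormal.

### Step 2: a map to a space form

By Lemma 4, the subset $N=H\backslash Gw_0$ of $H\backslash V$ is a space form $S^n/\Gamma$. Its metric of curvature $1$ induces the subspace topology. Let $F_j(x)\in N$ be a point nearest to $Hw(x)$, and put $\iota=\min(1,\operatorname{inj}N)$. By (6) and the description of the geodesics,
$$d_N(F_jx,F_jy)=d(x,y)+o(1)\qquad\text{for }x,y\in A_j,\ d(x,y)\le\iota .$$
Let $X$ be a Gromov–Hausdorff limit of the $M_j$, and hence of the $A_j$. By the Arzelà–Ascoli argument, the $F_j$ subconverge to a map $F:X\to N$ preserving all distances less than $\iota$.

### Step 3: local surjectivity

The geodesic flow preserves Liouville measure. So there is a set $A_j'\subset A_j$ of measure $1-o(1)$ with the following property. For $x\in A_j'$, the pairs $(v,t)$ for which $s\mapsto\exp_x(sv)$, $0\le s\le t$, is good and ends in $A_j$ are $o(1)$-dense in $S_xM_j\times[0,1]$.

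Let $x\in X$ and $q\in N$ satisfy $d_N(Fx,q)=t<\iota$. Choose $x_j\in A_j'$ converging to $x$, and frames in which $w(x_j)\to w\in Gw_0$. Then $q=HE_v(t)w$ for some unit vector $v$. Choose pairs $(v_j,t_j)\to(v,t)$ as above. By (5), $F_j(\exp_{x_j}t_jv_j)\to q$. Thus $q=F(y)$ for some $y$ with $d(x,y)\le t$.

It follows that $F$ maps every ball of radius $\iota/2$ isometrically onto a ball of $N$. The compact length space $X$ is therefore a closed $n$-manifold of curvature $1$ covering $N$. In case (a), $N=S^n$, so $X=S^n$.

Finally, closed $n$-manifolds with a uniform lower Ricci bound that converge to a closed Riemannian $n$-manifold are eventually diffeomorphic to it [CC2, Theorem A.1.12]. ∎

## 5. Proof of Theorem B

Fix $p>n$ with $1-n/p>\alpha$.

### Step 1: local limits

As in [PWY], we work on $B_{r_0}(0)\subset T_xM_j$ with the pulled-back metric.

Its injectivity radius is at least $\rho=r_0/10$ at each $y\in B_\rho(0)$. Indeed, a geodesic from $y$ to $z$ of length less than $\rho$ is homotopic to the broken radial path from $y$ through $0$ to $z$, by paths of length at most $5\rho$. These paths lift through $\exp_y$, so there is only one such geodesic.

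We apply the harmonic radius estimate of Anderson and Cheeger [AC]; see [HH] for its local form. It gives a fixed Euclidean ball $B$ such that, for any $x_j\in M_j$, there are harmonic charts $B\to B_\rho(0)\subset T_{x_j}M_j$ centred at $0$ in which
$$\tfrac12\le g_j\le2,\qquad\|g_j\|_{W^{1,p}(B)}\le C .$$
Write $\pi_j:B\to M_j$ for the induced local isometries. A subsequence of the $g_j$ converges uniformly, and weakly in $W^{1,p}$. We call any metric $g_\infty$ obtained in this way a *local limit*. Fix a small $r_1>0$ such that $B$ contains the closed metric ball of radius $2r_1$ about $0$ for all these metrics.

We record two properties. First,
$$\int_Bv\circ\pi_j\le C\int_{M_j}v\qquad\text{for }v\ge0. \tag{7}$$
To see this, let $y,z\in B_\rho(x_j)$. By path lifting, $z$ has at least as many preimages in $B_{3\rho}(0)$ as $y$ has in $B_\rho(0)$. Integrating over $z$ and using volume comparison bounds the latter number by $C/\operatorname{vol}M_j$.

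Second, local limits can be *recentred*: the germ of $g_\infty$ at any $y\in B$ is isometric to the germ at $0$ of another local limit. For this, use the base points $\pi_j(y)$. By the injectivity radius bound, balls of a fixed radius in the two charts are isometric, and these isometries subconverge.

### Step 2: local limits are Einstein and carry Killing spinors

**Convergence of curvature.** In coordinates, $T_j$ is bounded below and bounded as a distribution. So it is bounded in $L^1_{\rm loc}$. The formula for Ricci curvature in harmonic coordinates then bounds $\partial_a(g_j^{ab}\partial_bg_j)$ in $L^1_{\rm loc}$. Test this against $\chi(g_j-g_\infty)$, where $\chi$ is a cutoff. Since $g_j\to g_\infty$ uniformly, we obtain $\partial g_j\to\partial g_\infty$ strongly in $L^2_{\rm loc}$.

Consequently $T_j=\partial a_j+c_j$, where $a_j\to a$ in $L^2_{\rm loc}$, $c_j\to c$ in $L^1_{\rm loc}$, and $a\in L^p$. Here $T_\infty=\partial a+c$ is the distribution $\mathrm{Ric}(g_\infty)-(n-1)g_\infty$. In particular,
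$$T_j(h_j)\to T_\infty(h) \tag{8}$$
whenever the $h_j$ are uniformly bounded, have a common compact support, and converge weakly to $h$ in $W^{1,2}$.

**Eliminating the auxiliary connection.** Over $B$, the spinor bundle is the untwisted one tensored with a line bundle. So $P_{ab}=\psi_a\otimes\psi_b^*$ is an endomorphism of the *untwisted* spinor bundle, which we trivialize by Gram–Schmidt frames.

By Lemma 3 and (7), the $P_{ab}$ satisfy
$$\nabla_XP_{ab}=-\tfrac{\sigma_a}2X\cdot P_{ab}+\tfrac{\sigma_b}2P_{ab}\cdot X \tag{9}$$
up to errors tending to $0$ in $L^2$. They therefore subconverge weakly in $W^{1,2}$ to bounded solutions of (9) for $g_\infty$, which lie in $W^{1,p}$. At each point the limits have the form $\psi_a\otimes\psi_b^*$, with the $\psi_a$ of each sign orthonormal.

**The Einstein equation.** If $\Omega=0$, Lemma 2 and (8) give $T_\infty=0$. Otherwise admissibility provides at least two spinors. Put
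$$w_j=|\psi_1|^2|\psi_2|^2-|\langle\psi_1,\psi_2\rangle|^2 .$$
Where $w_j>0$, the operator $P_{11}+P_{22}$ is at least $w_j/2$ times a rank two projection. So Lemma 1 gives
$$w_j|\Omega|\le C\big(\langle Q\psi_1,\psi_1\rangle+\langle Q\psi_2,\psi_2\rangle\big)\to0\quad\text{in }L^1(B).$$
Apply Lemma 2 to $\psi_1$ and $w_jh$, and use (8). For all compactly supported $h\in W^{1,2}\cap L^\infty$ we obtain
$$T_\infty(wh)=0,\qquad\text{where }w=1-|f|^2,\quad f=\operatorname{tr}P_{12}. \tag{10}$$
If $\sigma_1=\sigma_2$, then $w=1$ and $T_\infty=0$.

Suppose instead that $\sigma_1=+$ and $\sigma_2=-$. By (9), $Xf=-\operatorname{tr}(X\cdot P_{12})$ and $\nabla^2f=-fg_\infty$, with $f\in W^{2,p}$. At a given point, multiply $f$ by a constant phase so that $f\ge0$ there. The spinors $\psi_1,e_1\psi_1,\dots,e_n\psi_1$ are orthonormal over $\mathbb R$. Bessel's inequality gives $|\nabla\operatorname{Re}f|^2\le w$ and $|\nabla\operatorname{Im}f|^2\le1$. As $n\ge3$, it follows that
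$$|\nabla w|^2\le4w,\qquad \Delta w=2n|f|^2-2|\nabla f|^2\ge4-Cw .$$
Hence, for $\tau>0$,
$$\Delta(w+\tau)^{1/4}\ge\tfrac14(w+\tau)^{-3/4}-C .$$
Testing against a cutoff and letting $\tau\to0$ shows that $w^{-3/4}\in L^1_{\rm loc}$.

The functions $\chi_\tau=w/(w+\tau)$ satisfy $|\nabla\chi_\tau|\le w^{-1/2}$. By dominated convergence, $\chi_\tau\to1$ in $W^{1,3/2}_{\rm loc}$. By (10), $T_\infty(\chi_\tau h)=0$ for smooth $h$. Since $a\in L^3$, letting $\tau\to0$ gives $T_\infty=0$ in this case too.

Thus $g_\infty$ is a weak $W^{1,p}$ solution of the Einstein equation in harmonic coordinates. It is smooth by elliptic regularity, and analytic by [DK].

**Killing spinors.** The image of $P_{11}$ is a $\nabla^{\sigma_1}$-parallel line bundle. Let $i\beta$ be its curvature. Equation (2) for the untwisted bundle gives $(X\lrcorner\beta)\cdot\psi=0$ for $\psi$ in this line, so $\beta=0$. Take a parallel unit section $\psi$. By (9), the sections $P_{a1}\psi$ provide $k_+$ and $k_-$ independent untwisted Killing spinors of the two signs.

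### Step 3: local limits have curvature 1

For $n=3$ this follows from the Einstein equation. Let $n\ge4$, and consider the simply connected Ricci-flat cone $dr^2+r^2g_\infty$. Killing spinors correspond to parallel spinors on the cone [B1].

If its holonomy is irreducible, then Berger's theorem, which is local, and Wang's count [W] leave the following possibilities. The numbers of Killing spinors are listed up to order.

| Holonomy | $n$ | Killing spinors |
|---|---|---|
| $G_2$ | $6$ | $(1,1)$ |
| $\mathrm{SU}(2l+1)$ | $4l+1$ | $(1,1)$ |
| $\mathrm{SU}(2l)$ | $4l-1$ | $(2,0)$ |
| $\mathrm{Sp}(l)$ | $4l-1$ | $(l+1,0)$ |
| $\mathrm{Spin}(7)$ | $7$ | $(1,0)$ |

Admissibility excludes all of these. So the cone has nonzero complementary parallel orthogonal projections $\Pi_1,\Pi_2$, and its curvature splits as $R=R_1+R_2$. We adapt Gallot's argument [Ga], using recentring in place of completeness.

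Put $\xi_i=\Pi_i(r\partial_r)$. Then $\nabla\xi_i=\Pi_i$. So both fields are nonzero on a dense set, and $R(\xi_i,\cdot)=0$. The second Bianchi identity gives
$$\nabla_{\xi_1}R_1=-2R_1.$$

Start at a point where both fields are nonzero, and follow the cone geodesic $c$ with $c'(0)=-\xi_1$. For $0\le t\le1$ it is modelled on the planar segment $(1-t)\xi_1+\xi_2$. It therefore stays away from $r=0$ and projects to a geodesic of length less than $\pi/2$.

Recentring after steps of length $r_1$, we continue $c$ up to and including $t=1$ through the cones over finitely many local limits. The projections $\Pi_i$ continue as well, because local parallel tensors extend over simply connected analytic manifolds [KN, II.10].

Along $c$ we have $\xi_1=-(1-t)c'$, and hence
$$|R_1|(c(t))=(1-t)^{-2}\,|R_1|(c(0)).$$
The metric is smooth at $c(1)$, so $R_1(c(0))=0$. The same argument applies to $R_2$. Thus the cone is flat, and $g_\infty$ has curvature $1$.

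### Step 4: constructing the universal cover

Triangulate $S^n$ by radially projecting the boundary of a simplicial convex polytope, with mesh less than $r_1/100$. By [BM], the $n$-simplices can be ordered so that each $\Delta_i$, $i\ge2$, meets $K_{i-1}=\Delta_1\cup\dots\cup\Delta_{i-1}$ in a nonempty union of facets of $\Delta_i$.

We construct, by induction on $i$, smooth maps $f_j$ from a neighbourhood of $K_i$ to $M_j$. The neighbourhood is independent of $j$. The metrics $f_j^*g_j$ will be bounded in $W^{1,p}$ and converge uniformly to the round metric.

For $i=1$, compose a local isometry into a local limit with $\pi_j$.

For the inductive step, choose small convex open neighbourhoods $W_F$ of the facets $F\subset\Delta_i\cap K_{i-1}$, inside the domain of $f_j$. Let $W$ be their union. Fix a point $z$ in one facet $F_0$, and take charts $\pi_j$ centred at $f_j(z)$.

Lift $f_j|W_{F_0}$ through $\exp_{f_j(z)}$, sending $z$ to $0$. Lift each other $f_j|W_F$ so that it agrees with this lift on $W_F\cap W_{F_0}$. Since $n\ge3$, any three facets of $\Delta_i$ have a common point. So all the lifts agree on overlaps, and define maps $\hat f_j:W\to B$.

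Each $\hat f_j$ is a local isometry between metrics bounded in $W^{1,p}$. The transformation law for Christoffel symbols bounds $\hat f_j$ in $W^{2,p}$. So a subsequence converges in $C^1_{\rm loc}$ to a local isometry $W\to(B,g_\infty)$. By Step 3 and the connectedness of $W$, this extends to a local isometry $I:B_{r_1}(z)\to(B,g_\infty)$.

Choose a cutoff $\chi\in C_c^\infty(W)$ equal to $1$ near $\Delta_i\cap K_{i-1}$. The maps
$$\pi_j\circ\big(\chi\hat f_j+(1-\chi)I\big)$$
have the required properties near $\Delta_i$, and agree with $f_j$ near $\Delta_i\cap K_{i-1}$. After shrinking the neighbourhoods, this completes the induction.

We end with local diffeomorphisms $f_j:S^n\to M_j$. These are universal coverings. The metrics $\tilde g_j=f_j^*g_j$ converge to the round metric in $C^{\alpha'}$ for every $\alpha'<1-n/p$.

### Step 5: linearizing the deck group

For large $j$, the first $n+1$ nonzero Laplace eigenvalues of $\tilde g_j$ form an isolated cluster near $n$. By Schauder estimates, the sum of their eigenspaces has an $L^2$-orthogonal basis of equal norms that converges in $C^{1,\alpha}$ to the coordinate functions. Write this basis as $u_j:S^n\to\mathbb R^{n+1}$.

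The deck group acts orthogonally on this space of functions. So $U_j=u_j/|u_j|$ is a diffeomorphism that converges to the identity in $C^{1,\alpha}$ and conjugates the deck group into $\mathrm O(n+1)$. The metric $U_j^*g_{S^n}$ descends to the required metric $g_0$ on $M_j$.

If $|\mathrm{Ric}|\le\Lambda$, the metrics are bounded in $W^{2,p}_{\rm loc}$ in the harmonic charts, as in [An]. In those charts $U_j$ is bounded in $W^{3,p}_{\rm loc}$, with uniformly invertible differential. Hence $(U_j)_*\tilde g_j$ is bounded in $W^{2,p}(S^n)$, and converges in $C^{1,\alpha}$. ∎

## 6. Proof of Theorem D

We have $|(D\mp\frac n2)\varphi|\le\sqrt n\,|\nabla^\pm\varphi|$. By the spectral theorem, it suffices to produce spaces of spinors of the stated dimensions on which $\|\nabla^\pm\varphi\|_2/\|\varphi\|_2$ is arbitrarily small.

### Part (a)

Let $Y=T^*S^2$ carry the Eguchi–Hanson metric
$$\frac{d\rho^2}{1-s}+\rho^2\big((1-s)\theta_1^2+\theta_2^2+\theta_3^2\big),\qquad s=\frac{a^4}{\rho^4},\qquad\rho\ge a .$$
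Here $\theta_i$ is the standard orthonormal coframe of $S^3/\{\pm1\}$. This metric is hyperkähler, and $\rho$ is smooth on $Y$. One has
$$|\mathrm{Rm}|=O(s/\rho^2),\qquad|\nabla\rho|^2=1-s,\qquad\Delta\rho^{-1}=-\rho^{-3}(1+3s),$$
and $\nabla^2(\rho^2/2)$ has eigenvalues $1+s,1+s,1-s,1-s$.

Consider the hypersurface
$$M_a=\{|y|^2+\rho^2=1\}\subset\mathbb R^{n-3}\times Y .$$
It is the sphere bundle of the trivial bundle $\mathbb R^{n-3}\oplus T^*S^2$, so it is diffeomorphic to $S^2\times S^{n-2}$. As $a\to0$, its volume tends to $\frac12\operatorname{vol}S^n$. The part where $\rho\le t$ has volume $O(t^4)$, so $\int_{M_a}s^2\to0$.

The shape operator is $A=I+O(s)$, and the $Y$-component of the unit normal $\nu$ has length $O(\rho)$. The ambient space is Ricci-flat, so the Gauss equation gives
$$\mathrm{Ric}=(\operatorname{tr}A)A-A^2-\mathrm{Rm}(\cdot,\nu,\nu,\cdot)=(n-1)g+O(s).$$

The parallel spinors of $\mathbb R^{n-3}\times Y$ span half of its spinor bundle, and half of each chirality when $n$ is odd. Their restrictions satisfy $\nabla_X\psi=\mp\frac12A(X)\cdot\psi$ [B2]. For each sign we obtain $d_n/2$ pointwise orthonormal spinors with $|\nabla^\pm\psi|=O(s)$.

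To correct the scalar curvature, put $\hat g=e^{2v}g$ with $v=Ka^3/\rho$, where $K$ is a constant to be chosen. For fixed $K$, we have $v=O(a^2)$, $|\nabla v|=O(a)$ and $|\nabla^2v|=O(1)$. So $\mathrm{Ric}(\hat g)$ stays bounded. Moreover,
$$\Delta_{M_a}v=\Delta_Yv-\nabla^2v(\nu,\nu)-(\operatorname{tr}A)\,\partial_\nu v\le-Ka^3/\rho^3+O(a^2).$$
Therefore
$$e^{2v}\,\mathrm{Scal}(\hat g)\ge n(n-1)-C(n)s+2(n-1)Ka^3/\rho^3-O(a^2).$$
Since $s\le a^3/\rho^3$, a large $K=K(n)$ gives $\mathrm{Scal}(\hat g)\ge n(n-1)-O(a^2)$. Rescaling by a factor tending to $1$ achieves $\mathrm{Scal}\ge n(n-1)$.

These changes alter $\nabla^\pm$ by $O(a)$, so the required quotients tend to $0$. The diameter bound follows from Theorem C. ∎

### Part (b)

This example is suggested by the six Hopf-invariant Killing spinors of $S^7$ [NP].

For $q\in\mathbb H^l$, put $\mu(q)=\sum\bar q_aiq_a$. For a positive integer $k$, let $M_k$ be the quotient of
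$$\{(q,z)\in\mathbb H^l\times\mathbb H:\ |q|^2+|z|^2=1,\ \ \mu(q)+k\bar ziz=0\}$$
by the circle action $(e^{i\theta}q,e^{ik\theta}z)$. By [BGM], $M_k$ is a simply connected 3-Sasakian manifold of dimension $4l-1$ with second Betti number $1$. In particular it is spin, and $\mathrm{Ric}=(n-1)g$.

The locus $z=0$ has codimension $4$. Its complement $U$ is therefore simply connected and has a unique spin structure.

**Almost Killing spinors on $U$.** The tangent bundle of the cone over $M_k$, restricted to $M_k$, lifts to the quaternionic orthogonal complement $E$ of the action field $(iq,ikz)$. Its connection is obtained by differentiating in horizontal directions and projecting to $E$. The induced connections on its half-spinor bundles are $\nabla^\pm$.

Over $U$, the space $E$ is the graph of
$$A:\mathbb H^l\to\mathbb H,\qquad Au=-(\overline{ikz})^{-1}\sum_a\overline{iq_a}\,u_a .$$
Fix $\tau>0$ and restrict to the region where $|\mu(q)|=k|z|^2\ge\tau$. There $|A|\le(k\tau)^{-1/2}$. Along a horizontal unit vector $(u,Au)$, the derivative of $A$ has norm at most
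$$\frac1{k|z|}+\frac{|A|}{k|z|^2}=O(k^{-1/2}).$$
So the equivariant isometry $(I,A)(I+A^*A)^{-1/2}:\mathbb H^l\to E$ has horizontal derivative $O(k^{-1/2})$.

The circle acts on $\mathbb H^l=\mathbb C^{2l}$ by scalars. This action lifts to $\mathrm{Spin}(4l)$, with spinor weights $\frac12(\pm1\pm\dots\pm1)$, where there are $2l$ terms. The lift defines a spin structure over $U$, which by uniqueness is the given one.

The zero weight space has dimension $\binom{2l}l$ and lies in one half-spin module. An orthonormal basis of it descends to pointwise orthonormal spinors $\psi$ on $U$. For one fixed sign, they satisfy $|\nabla^\pm\psi|=O(k^{-1/2})$ on $\{|\mu|\ge\tau\}$.

**Cutting off.** The map $[q,z]\mapsto[q]$ makes $U$ a circle bundle over $\mathbb{CP}^{2l-1}\setminus\{\mu=0\}$. Its fibres are parametrized by $[e^{i\theta}q,z]$ with $0\le\theta<2\pi/k$. Over compact sets, $A\to0$ and $|q|\to1$ as $k\to\infty$. So the map is a Riemannian submersion up to a factor $1+o(1)$, and its fibres have length $(1+o(1))\,2\pi/k$.

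The submanifold $\{\mu=0\}\subset\mathbb{CP}^{2l-1}$ has codimension $3$, and hence capacity zero. Given $\eta>0$, choose a nonzero smooth $\chi$, compactly supported in its complement, with $\int|\nabla\chi|^2\le\eta\int\chi^2$. Pull $\chi$ back to $U$ and extend it by zero. By the coarea formula,
$$\|\nabla^\pm(\chi\psi)\|_2^2\le(\eta+o(1))\,\|\chi\psi\|_2^2$$
on the whole $\binom{2l}l$-dimensional space of spinors $\psi$. Taking $\eta$ small and then $k$ large completes the proof. ∎

For $l=2,3,4$ this gives $6$, $20$ and $70$ pinched eigenvalues in dimensions $7$, $11$ and $15$. These are the exceptional spin values of $b_n$.
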